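\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\ff}{\mathfrak f}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\CT}{CT}

\title{Vanishing Integrals and $2$-Cores\\ for Macdonald Polynomials of All Lie Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every reduced irreducible root system we evaluate the integral of a Macdonald polynomial $P_\la(q,t)$ against a twisted Macdonald density. The integral is zero unless $\la+\rho$ is conjugate to $\rho$ modulo twice the weight lattice, and otherwise it is a product of binomials. Type $\mathrm A_{2n-1}$ is an evaluation conjectured by Lee, Rains and Warnaar, supported on partitions with empty $2$-core. The proof uses iterated residues of Baker--Akhiezer functions.

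\medskip\noindent
\emph{Key words:} Baker--Akhiezer functions; Littlewood identities; Macdonald polynomials; $2$-cores; vanishing integrals
\end{abstract}

\section{Vanishing integrals}

Let $G$ be a compact, simply connected, simple Lie group with maximal torus $T$, root system $R$, Weyl group $W$, root lattice $Q$ and weight lattice $P$. Write $\rho$ and $\rho^\vee$ for the half-sums of the positive roots and coroots, and $\chi_\la$ for the irreducible character of highest weight $\la\in P_+$. Conjugation by $s=\exp(\pi\mathrm i\rho^\vee)$ is an involution, and Schur's lemma gives
\begin{equation}\label{Eq_classical}
\int_G\chi_\la\big(gsg^{-1}s^{-1}\big)\,\dd g=\frac{|\chi_\la(s)|^2}{\chi_\la(1)}.
\end{equation}
For $G=\mathrm{SU}(2n)$, Littlewood \cite{Littlewood} showed that $\chi_\la(s)$ is zero unless the partition $\la$ has empty $2$-core, and that it factorises otherwise. For general $G$ the corresponding condition is
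\begin{equation}\label{Eq_core}
\la+\rho\in W\rho+2P,
\end{equation}
see \cite{NPP}, and \cite{Karmakar} for recent work on the exceptional groups. For partitions in types $\mathrm A_{2n-1}$, $\mathrm C_n$ and $\mathrm D_{2n}$, condition \eqref{Eq_core} says exactly that the $2$-core is empty.

While studying $q,t$-branching rules, Lee, Rains and Warnaar \cite[Section~9]{LRW} found that the same vanishing appears to hold for certain Koornwinder integrals of type $\mathrm A$ Macdonald polynomials. They conjectured product formulas for the nonzero values, and Albion \cite{Albion} proved these for $t=q$. The earlier vanishing integrals of Rains and Vazirani \cite{Rains05,RV07} have a different kind of support, such as partitions with even rows or columns. These and their Koornwinder analogues were proved using affine Hecke algebras of classical type and $\mathrm{BC}_n$ elliptic hypergeometric functions \cite{RV07,Rains18}.

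We show that the $2$-core phenomenon belongs to Macdonald polynomials of every type, the exceptional ones included. Let $0<q,t<1$, and let $P_\la=P_\la(q,t)$ be the monic Macdonald polynomials \cite{Mac00} of $R$, orthogonal on $T$ with respect to
\[
\Delta(q,t):=\prod_{\alpha\in R}\frac{(e^\alpha;q)_\infty}{(te^\alpha;q)_\infty}.
\]
Let $\sigma=-w_0$ be the opposition involution and $T^\sigma$ the identity component of its fixed locus in $T$. On $T^\sigma$ define
\begin{equation}\label{Eq_density}
\Delta^\sigma:=\prod_{\substack{\{\alpha,\sigma\alpha\}\subset R\\ \alpha\neq\sigma\alpha}}
\frac{(e^\alpha;q)_\infty}{(te^\alpha;q)_\infty}
\prod_{\substack{\alpha\in R\\ \alpha=\sigma\alpha}}
\frac{(q^ce^\alpha;q^2)_\infty}{(q^cte^\alpha;q^2)_\infty},
\qquad
I(f):=\frac{\int_{T^\sigma}f\Delta^\sigma}{\int_{T^\sigma}\Delta^\sigma},
\end{equation}
where $c=1$ for $\mathrm A_{2n}$ and $c=0$ otherwise. If $-1\in W$, then $T^\sigma=T$ and $\Delta^\sigma=\Delta(q^2,t)$. Finally, set
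\[
\la_\alpha:=\ip\la{\alpha^\vee},\qquad h_\alpha:=\ip\rho{\alpha^\vee},\qquad
\delta_\la:=-\frac12\sum_{\alpha>0}(-1)^{\la_\alpha+h_\alpha}\alpha^\vee .
\]

\begin{Theorem}\label{Thm_main}
Let $R$ be any reduced irreducible root system and $\la\in P_+$. Then $I(P_\la)=0$ unless \eqref{Eq_core} holds, in which case $I(P_\la)$ equals
\begin{equation}\label{Eq_F}
F_\la:=q^{\ip\la{\delta_\la}}\,t^{\ip\rho{\delta_\la-\delta_0}}
\prod_{\alpha>0}
\frac{\displaystyle\prod_{\substack{0\le i<\la_\alpha\\ i+h_\alpha\ \mathrm{odd}}}
\big(1-q^it^{h_\alpha+1}\big)\big(1-q^{i+1}t^{h_\alpha-1}\big)}
{\displaystyle\prod_{\substack{0\le i<\la_\alpha\\ i+h_\alpha\ \mathrm{even}}}
\big(1-q^it^{h_\alpha}\big)\big(1-q^{i+1}t^{h_\alpha}\big)} .
\end{equation}
\end{Theorem}

The monomial in \eqref{Eq_F} is absorbed if each binomial $1-q^it^l$ is replaced by
\[
\{i,l\}:=(q^it^l)^{-1/2}-(q^it^l)^{1/2}.
\]
For $t=q$ the product telescopes to
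\[
\prod_{\alpha>0}\frac{\{\la_\alpha+h_\alpha,0\}^{(-1)^{\la_\alpha+h_\alpha}}}{\{h_\alpha,0\}^{(-1)^{h_\alpha}}},
\]
a $q$-analogue of the right-hand side of \eqref{Eq_classical}.

When $-1\in W$, the theorem determines the constant term in the expansion of $P_\la(q,t)$ in the basis $P_\mu(q^2,t)$. By orthogonality it is also an identity of Littlewood type. Here $N_\la$ is the quadratic norm \eqref{Eq_norm}.

\begin{Corollary}
If $-1\in W$, then, in $L^2(T,\Delta(q,t))$,
\begin{equation}\label{Eq_Gamma}
\Gamma:=\prod_{\alpha\in R}\frac{(qte^\alpha;q^2)_\infty}{(qe^\alpha;q^2)_\infty}
=\frac{\int_T\Delta(q^2,t)}{\int_T\Delta(q,t)}
\sum_{\substack{\la\in P_+\\ \la+\rho\in W\rho+2P}}\frac{F_\la}{N_\la}\,P_\la(q,t).
\end{equation}
\end{Corollary}

For $\mathrm A_{2n-1}$ the density \eqref{Eq_density} is the Koornwinder density with parameters $\pm q^{1/2},\pm t^{1/2}$. We then obtain the first evaluation of \cite[Conjecture~9.2]{LRW}, stated here in the notation of that paper.

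\begin{Corollary}\label{Cor_LRW}
For a partition $\la$ of length at most $2n$, the integral $I_\la(q,t;q,t,t^n)$ is zero unless $\la$ has empty $2$-core, and then equals
\[
q^{n^{\rm e}(\la')-n^{\rm o}(\la')}t^{2\hat n^{\rm o}(\la)-2\hat n^{\rm e}(\la)}
\frac{C^{0,\rm e}_\la(t^{2n};q,t)\,C^{-,\rm e}_\la(q;q,t)}
{C^{0,\rm o}_\la(qt^{2n-1};q,t)\,C^{-,\rm o}_\la(t;q,t)}.
\]
\end{Corollary}

The proof starts from the fact that $\Gamma$ is a Laurent polynomial when $t=q^{-m}$ with $m$ even. Section~\ref{Sec_prelim} recalls the Baker--Akhiezer functions that exist at these values of $t$. In Section~\ref{Sec_res} we show that, for a certain class of forms, all iterated residues agree up to universal factors. In Section~\ref{Sec_formula} we use this to write $\Gamma$ as such a residue. Section~\ref{Sec_proof} passes to arbitrary $t$ when $-1\in W$, and then obtains $\mathrm A_n$, $\mathrm D_{2n-1}$ and $\mathrm E_6$ as limits. Section~\ref{Sec_open} lists some open problems.

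\section{Preliminaries}\label{Sec_prelim}

\subsection{Root systems}

Let $V$ be the Euclidean space spanned by $R$, of dimension $r$. We regard the coroots $a\in\Sigma:=R^\vee$ as linear functions on $V_\C$. In this subsection we assume $-1\in W$. Thus $R$ is one of $\mathrm A_1$, $\mathrm B_n$, $\mathrm C_n$, $\mathrm D_{2n}$, $\mathrm E_7$, $\mathrm E_8$, $\mathrm F_4$, $\mathrm G_2$, the Coxeter number is even, and $2P\subset Q$.

A \emph{frame} is a basis of mutually orthogonal coroots. It is \emph{strongly orthogonal} if no sum or difference of two members is a coroot. The Weyl group of the subsystem orthogonal to a coroot again contains $-1$. Hence we obtain a strongly orthogonal frame, Kostant's \emph{cascade}, by taking the highest coroot $b_1$, then the highest coroot $b_2$ of a component of $b_1^\perp$, and so on.

Each $b_i$ is the highest element of a standard parabolic subsystem with even Coxeter number, so $b_i(\rho)$ is odd. All strongly orthogonal frames are $W$-conjugate up to signs \cite{AK}. Consequently, for any such frame $b_i=\beta_i^\vee$,
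\begin{equation}\label{Eq_frame}
\tfrac12(\beta_1+\dots+\beta_r)\in\rho+Q .
\end{equation}

\begin{Lemma}\label{Lem_D}
For $\ep\in W\rho+2P$ and $\beta\in R$,
\[
D:=-\sum_{a\in\Sigma_+}(-1)^{a(\ep)}|a(\beta)|>0 .
\]
\end{Lemma}

\begin{proof}
We may take $\ep=\rho$. Call a coroot even or odd according to its height.

Let $R$ be simply laced with Coxeter number $h$. If $\beta^\vee$ is odd, the terms $a$ and $\beta^\vee-a$ cancel and $D=2$. If $\beta^\vee$ is even, let $h'$ be the Coxeter number of its component in the subsystem of even coroots. Then $D=(2h-2)-2(2h'-2)$. The highest element of that component has height at least $2(h'-1)$ and at most $h-2$, so $D\ge2$.

In the other cases a direct count gives:
\[
\begin{array}{c|cccc}
\Sigma&\mathrm B_n&\mathrm C_n&\mathrm F_4&\mathrm G_2\\ \hline
\text{even coroots}&\mathrm D_{\lceil n/2\rceil}\times\mathrm B_{\lfloor n/2\rfloor}&\mathrm A_{n-1}&\mathrm A_1\times\mathrm C_3&\mathrm A_1\times\mathrm A_1\\
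\text{possible }D&2,4,6,8&2,6&2,4,6,12&2,6
\end{array}
\qedhere
\]
\end{proof}

\subsection{Macdonald polynomials}

Fix $q\in(0,1)$, let $A=\C[P]^W$, and let $\langle f\rangle$ be the average of $f$ against $\Delta(q,t)$. The following facts can be found in \cite{Mac00,Mac03}. The averages $\langle f\rangle$ and the coefficients of $P_\la$ are rational in $t$ and regular at $t=0$. The norm formula, proved by Cherednik, is
\begin{equation}\label{Eq_norm}
N_\la:=\langle P_\la\overline{P_\la}\rangle
=\prod_{\alpha>0}\prod_{i=0}^{\la_\alpha-1}
\frac{\{i,h_\alpha+1\}\{i+1,h_\alpha-1\}}{\{i,h_\alpha\}\{i+1,h_\alpha\}} .
\end{equation}
If $-1\in W$, then $\overline{P_\la}=P_\la$.

From now on $e^\mu$ denotes the function $x\mapsto q^{\ip\mu x}$ on $V_\C$. For $g\in\C[P^\vee]^W$ there are commuting difference operators $D_g$, triangular on $A$ and Laurent polynomial in $t^{1/2}$, such that $D_gP_\la=g(\la+k\rho)P_\la$ for $t=q^k$.

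\subsection{Baker--Akhiezer functions}

Put $[z]:=q^{z/2}-q^{-z/2}$. For an integer $m\ge0$ define the zonotope
\[
\mathcal N:=\sum_{\alpha>0}\big\{l\alpha:|l|\le m/2\big\},
\]
and let $\mathcal N^\vee$ be its analogue for $\Sigma$. Chalykh \cite{Chalykh}, see also \cite[Section~3]{CE}, constructed a function
\[
\Psi(\nu,x)=q^{\ip\nu x}\sum_{\eta\in\mathcal N\cap(m\rho+Q)}\ \sum_{\eta'\in\mathcal N^\vee\cap(m\rho^\vee+Q^\vee)}
\psi_{\eta\eta'}\,q^{\ip\eta x+\ip\nu{\eta'}}
\]
with the following properties.
\begin{enumerate}
\item[(B1)] The coefficient of $q^{\ip{\nu+m\rho}x}$ is $\psi(\nu):=\prod_{a\in\Sigma_+}\prod_{j=1}^m[j-a(\nu)]$. Moreover $\Psi(w\nu,wx)=\Psi(\nu,x)$ for $w\in W$.
\item[(B2)] For $\alpha\in R$ and integers $|j|\le m$, we have $\Psi(\nu,x)=\Psi(\nu,x-j\alpha^\vee)$ whenever $q^{\ip\alpha x}=q^j$. For generic $\nu$, this and the range of $\eta$ determine $\Psi(\nu,\cdot)$ up to a scalar.
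\item[(B3)] Dually, $\Psi(\nu,x)=\Psi(\nu-j\alpha,x)$ whenever $q^{\ip\nu{\alpha^\vee}}=q^j$ with $|j|\le m$.
\item[(B4)] For $t=q^{-m}$ we have $D_g\Psi(\nu,\cdot)=g(\nu)\Psi(\nu,\cdot)$.
\item[(B5)] For $\nu=\la+(m+1)\rho$,
\[
P_\la(x;q,q^{m+1})=\frac{\sum_{w\in W}\det(w)\Psi(\nu,wx)}{\psi(\nu)\prod_{\alpha>0}\prod_{|j|\le m}[\ip\alpha x-j]}.
\]
\end{enumerate}

\section{Iterated residues}\label{Sec_res}

In this section $S$ is a reduced root system of rank $r$, possibly reducible, consisting of linear functions on an $r$-dimensional space. Its Weyl group is $W_S$.

A \emph{flag} is a chain $\ff=(L_1\subset\dots\subset L_r)$ of subspaces spanned by elements of $S$, with $\dim L_i=i$. Choose coordinates such that $z_1,\dots,z_i$ span $L_i$. Let $\omega$ be a meromorphic $r$-form whose poles near $p$ lie on hyperplanes $a=a(p)$, $a\in S$. We define $\Res_{p,\ff}\omega$ as $(2\pi\mathrm i)^{-r}$ times the integral of $\omega$ over the torus
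\[
|z_i-z_i(p)|=\varepsilon_i,\qquad\varepsilon_1\ll\dots\ll\varepsilon_r\ll1 .
\]
This does not depend on the coordinates. It is zero unless each $L_i$ is spanned by roots along which $\omega$ has a pole at $p$.

Call a function $\varphi$ on flags \emph{balanced} if its sum is zero whenever one $L_i$ with $i<r$ varies and the others are fixed. The function $\ff\mapsto\Res_{p,\ff}\omega$ is balanced. This is Parshin's reciprocity law, which here is the residue theorem on the projective line of choices for $L_i$.

Call $\ff$ \emph{special} if the Weyl group of each $S\cap L_i$ contains $-1$. Equivalently, there is a frame $b_1,\dots,b_r$ in $S$ such that $b_1,\dots,b_i$ span $L_i$. With $a_1,\dots,a_r$ the simple roots, put
\[
e_S(\ff):=\sum_{w\in W_S}\Res_{0,w\ff}\frac{\dd a_1\wedge\dots\wedge\dd a_r}{a_1\cdots a_r}.
\]
This function is balanced and $W_S$-invariant.

For special $\ff$ we have $e_S(\ff)=\pm2^r$. Indeed, the positive systems for which all $S\cap L_i$ are standard parabolic are the $2^r$ lexicographic ones defined by $\pm b_r,\dots,\pm b_1$. They are permuted transitively by the reflections in the $b_i$, and these reflections fix $\ff$.

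For invariant $\varphi$, the next lemma is a form of Brieskorn's description of the invariant top cohomology of a Coxeter arrangement \cite{Brieskorn,FV}.

\begin{Lemma}\label{Lem_balanced}
Let $\varphi$ be balanced, and suppose that $\varphi(w\ff)=\varphi(\ff)$ for all $\ff$ and all $w\in W_{S\cap L_{r-1}}$. If $S$ is $\mathrm A_2$, $\mathrm B_2$, $\mathrm G_2$ or $\mathrm D_4$, suppose also that $\varphi$ is $W_S$-invariant. Then $\varphi$ is supported on special flags and is a multiple of $e_S$.
\end{Lemma}

\begin{proof}
We use induction on $r$, the case $r=1$ being trivial. On flags with fixed $L_{r-1}=L$, the function $\varphi$ is a multiple of $e_{S\cap L}$. It is therefore either identically zero there, or nonzero exactly on the special flags of $S\cap L$.

Suppose $-1\notin W_S$ and $\varphi(\ff)\ne0$. Then $L_1,\dots,L_{r-1}$ come from orthogonal roots $b_1,\dots,b_{r-1}$. Since $\varphi$ is balanced there is a second choice for $b_{r-1}$, so $S\cap L_{r-2}^\perp$ has rank two. As $-1\notin W_S$, it is of type $\mathrm A_2$. For $r=2$ this is impossible, because three equal values with sum zero vanish. For $r\ge3$, the rank-three system $S\cap L_{r-3}^\perp$ has a root with orthogonal subsystem $\mathrm A_2$, so it is $\mathrm A_1\times\mathrm A_2$. Interchanging $b_{r-2}$ and $b_{r-1}$ keeps $\varphi$ nonzero but gives $S\cap L_{r-2}^\perp$ rank one, a contradiction.

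Now let $-1\in W_S$. Then $\varphi$ is supported on special flags, and each of these has $L_{r-1}=b^\perp$ for a root $b$. So $\varphi(\ff)=c(b)e_S(\ff)$, and we must show that $c$ is constant. If the plane spanned by $b$ and $b'$ meets $S$ in $\mathrm A_1\times\mathrm A_1$, then $c(b)=c(b')$ by balancedness. These relations connect all roots unless $S$ is $\mathrm B_2$, $\mathrm G_2$, $\mathrm B_3$, $\mathrm C_3$ or $\mathrm D_4$.

For $\mathrm B_3$ and $\mathrm C_3$ they leave three values $c_k$, taken in the directions $\varepsilon_k$ and $\varepsilon_i\pm\varepsilon_j$, where $\{i,j,k\}=\{1,2,3\}$. In the four-term relation for the plane of $\varepsilon_i,\varepsilon_j$, the function $e_S$ has values $E,E,-E,-E$. Hence $c_i+c_j=2c_k$, and the $c_k$ agree.

For $\mathrm D_4$ invariance suffices. For $\mathrm B_2$ and $\mathrm G_2$ invariance leaves two values, and balancedness equates them.
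\end{proof}

Fix $m\ge0$. An entire function $f$ is \emph{quasi-invariant} if $f(\nu)=f(s_a\nu)$ whenever $a\in S$ and $a(\nu)\in\{-m,\dots,m\}$.

Let $\mathcal O$ be a $W_S$-orbit of points at which all roots take integer values. A $W_S$-invariant meromorphic $r$-form is \emph{admissible} if near each $p\in\mathcal O$ it is a finite sum of terms
\begin{equation}\label{Eq_adm}
g(\nu)\,\dd\nu\prod_{\substack{a\in S_+,\ |a(p)|\le m\\ \mu(a)\ \mathrm{odd}}}\frac1{a(\nu)-a(p)},
\end{equation}
each with its own holomorphic $g$ and homomorphism $\mu\colon\Z S\to\Z/2\Z$.

\begin{Proposition}\label{Prop_flags}
If $\omega$ is admissible and $f$ is quasi-invariant, then
\[
\varphi_f(\ff):=\sum_{p\in\mathcal O}\Res_{p,\ff}f\omega
\]
is supported on special flags and is a multiple of $e_S$.
\end{Proposition}

\begin{proof}
We use induction on $r$. Note that $\varphi_{wf}(w\ff)=\varphi_f(\ff)$. Fix $L=L_{r-1}$, take $z_r$ invariant under $W_{S\cap L}$, and split $\mathcal O$ into orbits of this group. For each value of $z_r$ on its small circle, the first $r-1$ integrations give an instance of the proposition for $S\cap L$. So $\varphi_f$ satisfies the first hypothesis of Lemma~\ref{Lem_balanced}. It remains to prove $W_S$-invariance in four cases. Below we say that $a$ is \emph{small} at $p$ if $|a(p)|\le m$.

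\smallskip
\emph{Type $\mathrm B_2$.} Let $\{b_1,b_2\}$ and $\{c_1,c_2\}$ be the two frames, in either order. We must show that $\varphi_f$ agrees on the flags beginning with $b_1$ and $b_2$. By averaging we may assume that $f$ is fixed by $s_{b_1}$ and $s_{b_2}$. The difference of the two values is then a value of $\varphi_d$, where
\[
d=f-s_{c_1}f=f-s_{c_2}f .
\]
The function $d$ vanishes on $c_i=c_i(p)$ if $c_i$ is small. So $d$ times \eqref{Eq_adm} has at most simple poles along $b_1$ and $b_2$.

Suppose both poles are present. If the $b_i$ are short, both $b_1\pm b_2$ are $\mu$-even and at least one is small. If the $b_i$ are long, both $(b_1\pm b_2)/2$ are small and one is $\mu$-even. In either case $d$ has an uncancelled zero at $p$, and the residue vanishes.

\smallskip
\emph{Types $\mathrm G_2$ and $\mathrm D_4$.} The positive roots split into three frames $B_1,B_2,B_3$. The group $W_S$ permutes them, and a reflection from one frame interchanges the other two. Let $\pi_i$ be the product of the roots in $B_i$, scaled so that
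\[
\pi_1+\pi_2+\pi_3=0 .
\]
Then $W_S$ permutes the forms $\dd\nu/\pi_i$.

Let $\ff_i$ be a flag obtained by ordering $B_i$. For $\mathrm G_2$ we require the three first roots to have equal length, and treat the two lengths separately. Put
\[
\Res_{p,i}:=\frac{\Res_{p,\ff_i}}{\Res_{0,\ff_i}(\dd\nu/\pi_i)},\qquad
R_i(f):=\sum_{p\in\mathcal O}\Res_{p,i}f\omega .
\]
For $\mathrm D_4$ the function $\varphi_f$ is supported on special flags by induction, so balancedness makes $R_i$ independent of the ordering. In both types, therefore, $R_{w(i)}(wf)=R_i(f)$.

Let $f_1$ be the average of $f$ over the stabiliser of $B_1$, and let $f_2,f_3$ be its conjugates. The number $X=R_i(f_i-f_j)$ is the same for all $i\ne j$. If $X=0$, then $R_1(f)$ depends only on the $W_S$-average of $f$, which gives the required invariance. It thus suffices to show that, for each term $\omega'$ of the form \eqref{Eq_adm},
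\begin{equation}\label{Eq_six}
\sum_{i\ne j}\Res_{p,i}(f_i-f_j)\omega'=0 .
\end{equation}

We may assume that $\mu$ is odd on $B_1\cup B_2$ and even on $B_3$. For $\mathrm G_2$ every nonzero $\mu$ has this form up to relabelling. For $\mathrm D_4$ a nonzero residue requires three odd roots in one frame. The fourth is then odd too, and $\mu$ takes opposite constant values on the other two frames.

Move $p$ to the origin, and let $\pi_i'$ be $\pi_i$ with the roots that are not small deleted. By quasi-invariance we can write
\[
\omega'=\frac{g\,\dd\nu}{\pi_1'\pi_2'},\qquad f_2-f_3=d_1\pi_1',\qquad f_1-f_3=d_2\pi_2',
\]
with $g,d_1,d_2$ holomorphic. The terms of \eqref{Eq_six} with $i=3$ vanish, as do $\Res_{p,1}(f_2-f_3)\omega'$ and $\Res_{p,2}(f_1-f_3)\omega'$. Hence the left-hand side of \eqref{Eq_six} equals
\[
2g(p)\big(\iota_1d_2(p)+\iota_2d_1(p)\big),
\]
where $\iota_i=1$ if every root of $B_i$ is small and $\iota_i=0$ otherwise.

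By symmetry suppose $\iota_1=1$. Then some $c\in B_3$ is small. For $\mathrm D_4$ this is because $\sum_{a\in B_i}a^2$ does not depend on $i$. For $\mathrm G_2$ the short root of $B_3$ is half a sum or difference of the roots of $B_1$. On the hyperplane of $c$ through $p$ we have $f_1=f_2$ and $\pi_1=-\pi_2$, so $d_2=-d_1\pi_2/\pi_2'$ there. Thus $d_2(p)=-\iota_2d_1(p)$, proving \eqref{Eq_six}.

\smallskip
\emph{Type $\mathrm A_2$.} Apply the same argument with each $B_i$ a single root and with unnormalised residues. Every term reduces to a form with at most one polar line, so \eqref{Eq_six} is immediate.
\end{proof}

\section{A residue formula for $\Gamma$}\label{Sec_formula}

Throughout this section $-1\in W$ and $m$ is even. Define
\begin{equation}\label{Eq_U}
U_\ep(\nu):=\prod_{\substack{a\in\Sigma_+\\ a(\ep)\ \mathrm{even}}}[a(\nu)]
\prod_{a\in\Sigma_+}\ \prod_{\substack{|j|\le m\\ j-a(\ep)\ \mathrm{odd}}}\frac1{[a(\nu)-j]},
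\qquad U:=\sum_{\ep}U_\ep,
\end{equation}
where $\ep$ runs over the $W$-orbit of $\rho$ in $P/2P$. Each $a$ contributes an odd function of $a(\nu)$, made of an odd number of brackets. Hence $U\dd\nu$ is invariant under $W$ and under translation by $\kappa Q$, where $\kappa:=2\pi\mathrm i/\log q$.

\begin{Theorem}\label{Thm_res}
For every special flag $\ff$ of $\Sigma$, the finite sum
\[
\sum_{p\in P}\Res_{p,\ff}\,U(\nu)\Psi(\nu,x)\,\dd\nu
\]
is a constant multiple of $\Gamma|_{t=q^{-m}}$.
\end{Theorem}

We consider this sum together with its imaginary translates. For $\zeta\in V$ put
\[
\Omega_\zeta:=q^{-\kappa\ip\zeta x}U(\nu+\kappa\zeta)\Psi(\nu+\kappa\zeta,x)\,\dd\nu,
\]
which depends only on $\zeta$ modulo $Q$. For $p\in V$ let
\[
S=\{a\in\Sigma:a(p)\in\Z,\ a(\zeta)\in\Z\}.
\]
All residues of $\Omega_\zeta$ at $p$ vanish unless $S$ has rank $r$. If it does, Proposition~\ref{Prop_flags} applies to $\Omega_\zeta$ on $W_Sp$. Indeed, the term $U_\ep$ has the form \eqref{Eq_adm} with $\mu(a)=a(p-\ep)$, and quasi-invariance is (B3).

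\begin{Lemma}\label{Lem_lattice}
If $p\notin Q$, the sum of the residues of $\Omega_\zeta$ over $W_Sp$ is zero for every flag.
\end{Lemma}

\begin{proof}
By Proposition~\ref{Prop_flags} we may assume $-1\in W_S$ and test a single special flag. Choose $b_r,\dots,b_1$ in turn, with $b_j$ long in its component of $S\cap\{b_{j+1},\dots,b_r\}^\perp$. This frame is strongly orthogonal in $\Sigma$.

Suppose the term $U_\ep$ has a nonzero residue at $p'\in W_Sp$, and let $\mu(a)=a(p'-\ep)$. We show inductively that every $b_j$ is $\mu$-odd. There is a $\mu$-odd $c\in S\cap L_j$ outside $L_{j-1}$. If $c\ne\pm b_j$, then $2c=\sum_{i\le j}n_ib_i$ with integers $n_i=c(\beta_i)$ and $n_j=\pm1$. By \eqref{Eq_frame} the sum $\sum_in_i$ is even. Hence $\mu(b_j)\equiv\sum_{i<j}n_i\equiv1\pmod 2$.

It follows that $p'-\ep\in\frac12\sum_i\beta_i+Q=\rho+Q$. Therefore $p'$, and with it $p$, lies in $Q$.
\end{proof}

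Now let $\zeta\in Z:=\frac12Q/Q$ and $\Sigma_\zeta:=\{a\in\Sigma:a(\zeta)\in\Z\}$. Point stabilisers in $W\ltimes Q$ are generated by reflections, so the Weyl group of $\Sigma_\zeta$ contains $-1$. Define
\[
u_\zeta(\ff;x):=\sum_{p\in P}\Res_{p,\ff}\Omega_\zeta,
\]
and let $u^0_\zeta(\ff;x)$ be the same expression for $m=0$.

\begin{Lemma}\label{Lem_rel}
There are functions $v_\zeta$ such that $u_\zeta(\ff;x)=u^0_\zeta(\ff;0)\,v_\zeta(x)$ for all flags $\ff$. They satisfy $v_{w\zeta}(wx)=v_\zeta(x)$ and, for all $\beta\in R$ and integers $|j|\le m$,
\begin{equation}\label{Eq_rel}
v_\zeta(x)=(-1)^jv_{\zeta+\beta/2}(x)\qquad\text{if }\ip\beta x=j .
\end{equation}
\end{Lemma}

\begin{proof}
Let $\ip\beta x=j$. By (B1) and (B2), $\Psi(\cdot,x)$ is invariant under $s_\beta$. If $\beta^\vee\notin\Sigma_\zeta$, then $s_\beta\zeta=\zeta+\beta/2$ in $Z$, and so
\begin{equation}\label{Eq_rel1}
u_\zeta(\ff;x)=(-1)^ju_{\zeta+\beta/2}(s_\beta\ff;x).
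\end{equation}

Suppose instead that $\beta^\vee\in\Sigma_\zeta$, and take a special flag with $L_{r-1}=(\beta^\vee)^\perp$. The first $r-1$ residues give one-forms on finitely many lines $\nu=p+z\beta$, $p\in P$. These forms are rational in $q^z$.

Let $H=\frac m2\sum_{a>0}|a(\beta)|$. The exponents of $q^z$ in $\Psi$ lie within $H$ of $j$ and, by (B2), within $H$ of $-j$. They therefore lie between $-H$ and $H$. The term $U_\ep$ is $O\big(q^{(H+D/2)|\mathrm{Re}\,z|}\big)$, so by Lemma~\ref{Lem_D} the one-forms decay at both ends. Their residues for $z\in\C/\kappa\Z$ thus sum to zero.

Write $z=z'+\kappa z''$ with $z',z''$ real. For fixed $z''$ we are summing residues of $\Omega_{\zeta+z''\beta}$ over $P+\mathbb R\beta$. By Lemma~\ref{Lem_lattice} only $P$ contributes. By Proposition~\ref{Prop_flags} the flag must be special for the corresponding $S$, which forces $\beta^\vee\in S$, that is, $2z''\in\Z$. Hence
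\begin{equation}\label{Eq_rel2}
u_\zeta(\ff;x)=-(-1)^ju_{\zeta+\beta/2}(\ff;x).
\end{equation}

We next show that $u^0_0(\ff;0)\neq0$ for the flag of the cascade $b_1,\dots,b_r$. Only $p=0$ contributes. The residue of $U_\ep$ along $b_1=0$ is zero if $b_1(\ep)$ is even. If $b_1(\ep)$ is odd, the factors belonging to $a$ and $b_1-a$ cancel up to sign, leaving the corresponding function for $b_1^\perp$. Continuing, each $U_\ep$ contributes zero or a nonzero iterated residue at simple poles, and $\ep=\rho$ gives the latter. There is no cancellation, since $U_\ep\prod_{a>0}[a(\nu)]\ge0$ for real $\nu$.

The elements $\beta/2$ generate $Z$. So Proposition~\ref{Prop_flags}, together with \eqref{Eq_rel1} and \eqref{Eq_rel2} at $m=j=0$, shows that each $u^0_\zeta(\cdot;0)$ is a nonzero multiple of $e_{\Sigma_\zeta}$. This defines $v_\zeta$, and equivariance follows from (B1). Dividing \eqref{Eq_rel1} and \eqref{Eq_rel2} by their cases $m=0$, $x=0$ gives \eqref{Eq_rel}.
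\end{proof}

The relation \eqref{Eq_rel2} came from flags ending with $\beta^\vee$. Flags beginning with $\beta^\vee$ give a degree bound. Write $\mathcal N=\mathcal N_\zeta+\mathcal N'_\zeta$, where $\mathcal N_\zeta$ collects the segments with $\alpha^\vee\in\Sigma_\zeta$. The second half of the following proof is a twisted version of Chalykh's edge-length argument \cite{Chalykh}.

\begin{Lemma}\label{Lem_Newton}
We have $v_\zeta\in\C[Q]$. If $v_\zeta\ne0$, its Newton polytope is $\mathcal N'_\zeta+\mathcal K_\zeta$ for a polytope $\mathcal K_\zeta$ satisfying
\[
\max_{\mathcal K_\zeta}b\le\max_{\mathcal N_\zeta}b\qquad\text{for all }b\in\Sigma_\zeta .
\]
\end{Lemma}

\begin{proof}
Compute $v_\zeta$ using a special flag that begins with $b\in\Sigma_\zeta$. The first pole is simple. So $v_\zeta$ is a combination of derivatives of $q^{-\kappa\ip\zeta x}\Psi(\nu+\kappa\zeta,x)$ at points of $Q$, taken tangentially to hyperplanes $b(\nu)=j$ with $|j|\le m$.

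Thus $v_\zeta=\sum_{\xi\in Q}c_\xi(x)e^\xi$, where the polynomials $c_\xi$ are constant in the direction $b$. Since $\Sigma_\zeta$ spans, the $c_\xi$ are constants. On these hyperplanes (B3) confines the exponents to both $\nu+\mathcal N$ and $s_b\nu+\mathcal N$. Hence
\begin{equation}\label{Eq_width}
b(\xi)\le\max_{\mathcal N}b\qquad\text{whenever }c_\xi\neq0 .
\end{equation}

Now let $\gamma^\vee\notin\Sigma_\zeta$. By (B2), $v_\zeta(x+j\gamma^\vee/2)=(-1)^jv_\zeta(x-j\gamma^\vee/2)$ when $\ip\gamma x=0$. On each line of exponents parallel to $\gamma$ this gives
\[
\sum_\xi c_\xi\big(y_\xi^j-(-y_\xi^{-1})^j\big)=0,\qquad y_\xi:=q^{\ip\xi{\gamma^\vee}/2},\quad 1\le j\le m .
\]
The bracket is $y_\xi+y_\xi^{-1}$ times a monic polynomial of degree $j-1$ in $y_\xi-y_\xi^{-1}$, and the latter numbers are distinct. By the Vandermonde determinant, a line that meets the support contains at least $m+1$ of its points.

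So every face exposed by a generic vector orthogonal to $\gamma$ is an edge at least as long as $m\gamma$. The support function of the Newton polytope therefore stays convex when that of $\mathcal N'_\zeta$ is subtracted. The difference defines $\mathcal K_\zeta$, and \eqref{Eq_width} gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_res}]
We may assume that not all $v_\zeta$ vanish. For a character $\chi$ of $Z$ put $\hat v_\chi:=\sum_\zeta\chi(\zeta)v_\zeta$. By \eqref{Eq_rel}, and since roots are primitive in $Q$, the polynomial $\hat v_\chi$ is divisible by
\begin{equation}\label{Eq_div}
\prod_{\beta>0}\ \prod_{\substack{|j|\le m\\(-1)^j\chi(\beta/2)=-1}}\big(e^\beta-q^j\big).
\end{equation}
The root $\beta$ contributes $m$ factors if $\chi(\beta/2)=1$, and $m+1$ factors otherwise.

The convex hull of the supports of all $v_\zeta$ equals that of all $\hat v_\chi$. By \eqref{Eq_div} it has the form $\mathcal N+\mathcal K$, and $\mathcal K$ is $W$-stable. Its vertex in a generic dominant direction is $m\rho+\xi$, with $\xi\in\mathcal K$ dominant. This vertex occurs in some $v_\zeta$.

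By Lemma~\ref{Lem_Newton}, $m\rho_\zeta+\xi\in\mathcal K_\zeta$, where $m\rho_\zeta$ is the dominant vertex of $\mathcal N_\zeta$. Let $b$ be the highest element of any component of $\Sigma_\zeta$. It attains its maximum on $\mathcal N_\zeta$ at $m\rho_\zeta$, so $b(\xi)\le0$. As $\xi$ is dominant and $\Sigma_\zeta$ spans, $\xi=0$. Therefore $\mathcal K=\{0\}$.

It follows that $\hat v_\chi=0$ for $\chi\ne1$, and that $v_0=|Z|^{-1}\hat v_1$ is a constant multiple of
\[
\prod_{\beta>0}\ \prod_{\substack{|j|<m\\ j\ \mathrm{odd}}}[\ip\beta x-j].
\]
Up to a constant, this product is $\Gamma|_{t=q^{-m}}$.
\end{proof}

\section{Proof of Theorem~\ref{Thm_main}}\label{Sec_proof}

Set $F_\la:=0$ when \eqref{Eq_core} fails.

\subsection{The case $-1\in W$}

Extend scalars to $\C(t)$ and define a linear functional on $A$ by $J(P_\la)=F_\la$. We must show that $I=J$.

\medskip
\emph{Step 1: a characterisation of $I$.} Let $\beta$ range over the long roots, and put $T_\beta e^\mu=q^{\ip\mu{\beta^\vee}}e^\mu$. With $n_\alpha=\ip\alpha{\beta^\vee}$ and $f\in\C[P]^W$, define
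\[
C_\beta:=\prod_{n_\alpha>0}\frac{(te^\alpha;q^2)_{n_\alpha}}{(e^\alpha;q^2)_{n_\alpha}},\qquad
\phi_\beta:=\big(1-te^\beta/q\big)\big(1-te^{-\beta}/q\big)\big(T_\beta f-T_{-\beta}f\big).
\]
Writing $\Delta=\Delta(q,t)$, introduce the operators
\[
H^*g:=\sum_\beta C_\beta\,T_\beta(\phi_\beta g),\qquad
Hg:=\Delta^{-1}\sum_\beta\phi_\beta\,T_{-\beta}(\Delta C_\beta g).
\]
The coefficient of $T_{-\beta}$ in $H$ is
\[
\phi_\beta\,\frac{(1-te^\beta)(1-e^\beta/q)}{(1-e^\beta)(1-te^\beta/q)}
\prod_{n_\alpha>0}\frac{(te^{-\alpha};q)_{n_\alpha}}{(e^{-\alpha};q)_{n_\alpha}} .
\]
Since $1-e^\beta$ divides $\phi_\beta$, the coefficients of $H$ and $H^*$ are polynomial in $t$, with at most simple poles along $e^\alpha=1$. Both operators are $W$-invariant, so both preserve $A$.

They are adjoint with respect to $\langle\,\cdot\,\rangle$. For $t\in\{q,q^2,\dots\}$ this follows because $T_\beta$ preserves constant terms of Laurent polynomials, and it extends to all $t$ by rationality.

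Now $\phi_{-\beta}=-\phi_\beta$, whereas
\[
T_{-\beta}\big(\Delta(q^2,t)C_\beta\big)=\prod_{\alpha\in R}\frac{(q^{|n_\alpha|}e^\alpha;q^2)_\infty}{(q^{|n_\alpha|}te^\alpha;q^2)_\infty}
\]
is unchanged by $\beta\mapsto-\beta$. As $\Delta\Gamma=\Delta(q^2,t)$, we obtain
\begin{equation}\label{Eq_kill}
H\Gamma=0,\qquad I(H^*1)=0 .
\end{equation}
The second identity is again first obtained for $t\in\{q^2,q^4,\dots\}$.

At $t=0$ the map $f\mapsto H^*1$ is $\sum_\beta C_\beta(T_\beta^2-1)$. This is triangular on orbit sums, with diagonal entries $q^{-2\ip\la{\theta^\vee}}-1$, where $\theta$ is the highest root. So its image and the constant $1$ span $A$.

The values of $I-J$ on orbit sums have poles of uniformly bounded order at $t=0$, because $\delta_\la$ takes finitely many values. Also $I(1)=J(1)$. It therefore suffices to prove
\begin{equation}\label{Eq_goal}
J(H^*1)=0\qquad\text{for all }f .
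\end{equation}
Indeed, if $I\ne J$, the lowest coefficient of $I-J$ in $t$ would then be a nonzero functional vanishing on a spanning set.

\medskip
\emph{Step 2: the residues near $-m\rho$.} Let $t=q^{-m}$ with $m$ even. For $p\in P$, let $A_p\subset A$ be the generalised eigenspace on which each $D_g$ has eigenvalue $g(p)$. By (B4), the $A_p$-component of the sum in Theorem~\ref{Thm_res} is the contribution of the orbit $Wp$.

Fix $\la\in P$, take $m$ large and put $p=\la-m\rho$. Among positive coroots, only simple ones can satisfy $|a(p)|\le m$. The term $U_\ep$ has poles along all of them exactly when $\la$ is dominant and $\ep\equiv\la+\rho\pmod{2P}$. So $Wp$ contributes zero unless $\la\in P_+$ satisfies \eqref{Eq_core}.

In that case $\Psi(p,\cdot)$ is $W$-invariant by (B1) and (B3), and equals $\psi(p)P_\la$ by (B4). The contribution of $Wp$ is then $e_\Sigma(\ff)\psi(p)P_\la$ times the normal-crossing residue of $U_{\la+\rho}$ at $p$. Up to a nonzero factor independent of $\la$, this is $b_\la P_\la$, where
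\[
b_\la=\prod_{\alpha>0}
\frac{\prod_{0\le j\le m,\ j\equiv\la_\alpha+h_\alpha}[mh_\alpha-\la_\alpha+j]}
{\prod'_{0\le j\le m,\ j\not\equiv\la_\alpha+h_\alpha}[mh_\alpha-\la_\alpha-j]} .
\]
Here congruences are modulo $2$, and the prime omits the factors $[0]$. Since $[ml-i]=\{i,l\}$, cancellation gives
\begin{equation}\label{Eq_b}
\frac{b_\la}{b_0}=\prod_{\alpha>0}
\frac{\prod_{0\le i<\la_\alpha,\ i+h_\alpha\ \mathrm{odd}}\{i,h_\alpha\}\{i+1,h_\alpha\}}
{\prod_{0\le i<\la_\alpha,\ i+h_\alpha\ \mathrm{even}}\{i,h_\alpha+1\}\{i+1,h_\alpha-1\}}
=\frac{F_\la}{N_\la}.
\end{equation}

\medskip
\emph{Step 3: proof of \eqref{Eq_goal}.} Fix $f$. Both $H$ and $H^*$ enlarge Newton polytopes by a bounded amount. By adjointness there is a finite $W$-stable set $E\subset P$ such that, for generic $t$, each $HP_\la$ is a combination of the $P_{\la+\eta}$ with $\eta\in E$.

For $g\in\C[P^\vee]^W$ write $\prod_{\eta\in E}(X-g(\nu+\eta))=\sum_ig_i(\nu)X^i$. Then
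\[
\sum_iD_g^i\,H\,D_{g_i}=0 .
\]
This identity specialises to $t=q^{-m}$. There it shows that $HA_p$ has no component in $A_{p'}$ unless $p'\in W(p+E)$.

Take $m$ large and even, and extract the $A_{-m\rho}$-component of $H\Gamma=0$. By Theorem~\ref{Thm_res} and \eqref{Eq_b},
\[
0=\sum_{\la\in E\cap P_+}\frac{F_\la}{N_\la}\langle HP_\la\rangle
=\sum_{\la\in P_+}\frac{F_\la}{N_\la}\langle P_\la\,H^*1\rangle=J(H^*1).
\]
The right-hand side is rational in $t$ and vanishes at infinitely many points $t=q^{-m}$. This proves \eqref{Eq_goal}, and hence the theorem when $-1\in W$.

\subsection{The cases $\mathrm A_n$, $\mathrm D_{2n-1}$ and $\mathrm E_6$}

We obtain $R$ by deleting a node from a root system $\tilde R$ with $-1\in\tilde W$:
\[
\begin{array}{c|cccc}
R&\mathrm A_{2n-1}&\mathrm A_{2n}&\mathrm D_{2n-1}&\mathrm E_6\\ \hline
\tilde R&\mathrm D_{2n}&\mathrm C_{2n+1}&\mathrm D_{2n}&\mathrm E_7\\
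\mathfrak n&\Lambda^2\C^{2n}&S^2\C^{2n+1}&\C^{4n-2}&\C^{27}\\
K&\mathrm C_n&\mathrm B_n&\mathrm B_{2n-2}&\mathrm F_4
\end{array}
\]
Let $\varpi$ and $\varpi^\vee$ be the fundamental weight and coweight of the deleted node. Let $\gamma$ range over the roots with $\ip\gamma{\varpi^\vee}=1$, which are the weights of the abelian nilradical $\mathfrak n$.

The Levi subgroup has an open orbit on $\mathfrak n$. It is the complement of the zero set of the pfaffian, determinant, quadratic form or cubic form, and this relative invariant has character $2\varpi$. Modulo the centre of the ambient group, the stabiliser is the complexification of a connected compact group $K$ with maximal torus $T^\sigma$.

\medskip
\emph{The product side.} The restriction of $\tilde Q$ to $P$ is $Q+2P$. If $\la\notin Q+2P$, then $F_\la=0$, and $I(P_\la)=0$ by translating with the central element of order two. Otherwise choose a lift $\tilde\la\in\tilde Q$, and put $\la^N=\tilde\la+2N\varpi$.

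We need two facts. First,
\[
\tilde W\tilde\rho+2\tilde P=W\tilde\rho+2\tilde P .
\]
In the classical cases this is clear in coordinates, and for $\mathrm E_6\subset\mathrm E_7$ both orbits modulo $2\tilde P$ have $36$ elements. Hence $\la^N$ satisfies \eqref{Eq_core} if and only if $\la$ does. Second,
\[
-\tfrac12\sum_\gamma(-1)^{h_\gamma}\gamma^\vee=\varpi^\vee .
\]
In the classical cases this is again a count in coordinates. For $\mathrm E_6$ the left-hand side is fixed by the Weyl group of the even subsystem $\mathrm A_5\times\mathrm A_1$, and both sides pair with $\varpi$ to $3/2$.

Separating the factors of \eqref{Eq_F} that belong to the roots $\gamma$, we find
\begin{equation}\label{Eq_lim1}
\lim_{N\to\infty}q^{-\ip{\la^N}{\varpi^\vee}}\tilde F_{\la^N}=C\,F_\la,
\end{equation}
with $C\neq0$ independent of $\la$.

\medskip
\emph{The integral side.} Let $t=q^{2k}$ with $k$ a positive integer, and use (B5) for $\tilde R$ with $m=2k-1$. The quotient of $\tilde\Delta(q^2,t)$ by the denominator in (B5) has poles only where some $e^\alpha$ is an odd power of $q$. So the terms of (B5) can be integrated separately, and they contribute equally.

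Write $\tilde\Psi(\nu+2N\varpi,\cdot)/\tilde\psi(\nu+2N\varpi)=e^{2N\varpi}Y_N$. Then $Y_N=Y_\infty+O(q^{2N})$ coefficientwise. By (B2), $Y_\infty$ is divisible by $\prod_\gamma\prod_{j=1}^m(1-q^{-j}e^{-\gamma})$. By the uniqueness in (B2), the quotient is the normalised Baker--Akhiezer function of $R$, times a power of $e^\varpi$. This holds for generic $\nu$, and then by continuity.

Move the contour to $|e^\gamma|=q^{1-\varepsilon}$ for small $\varepsilon>0$. This shows that $Y_N-Y_\infty$ contributes $o\big(q^{\ip{\la^N}{\varpi^\vee}}\big)$. By (B5) for $R$, the main term is a fixed nonzero multiple of
\[
\CT\bigg(P_{\la^N}\,\Delta(q^2,t)\prod_\gamma\frac{(e^\gamma;q^2)_k}{(qe^{-\gamma};q^2)_k}\bigg),
\]
where $P_{\la^N}$ now denotes the Macdonald polynomial of $R$ with leading term $e^{\la^N}$. Substituting $e^\mu\mapsto q^{\ip\mu{\varpi^\vee}}e^\mu$ turns this into
\[
q^{\ip{\la^N}{\varpi^\vee}}\CT\bigg(P_{\la^N}\,\Xi\ \frac{\prod_{\alpha\in R}(1-e^\alpha)}{\prod_\gamma(1-e^{-\gamma})}\bigg),
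\qquad
\Xi:=\prod_{\alpha\in R}(q^2e^\alpha;q^2)_{k-1}\prod_\gamma\frac{(qe^\gamma;q^2)_k}{(q^2e^{-\gamma};q^2)_{k-1}} .
\]

Here $1/\prod_\gamma(1-e^{-\gamma})$ is expanded as the character of $\C[\mathfrak n]$. Letting $N\to\infty$ amounts to inverting the relative invariant. So for an irreducible Levi module $M$ with weights in $\tilde Q$, the dimension of the invariants in $M\otimes e^{2N\varpi}\otimes\C[\mathfrak n]$ increases to $\dim M^K$.

The class function $P_{\tilde\la}\Xi$ is analytic on the compact Levi subgroup, so its character coefficients decay exponentially. By dominated convergence, the last constant term tends to $|W|\int_KP_\la\Xi$.

On $T^\sigma$, each two-element $\sigma$-orbit in $R$ gives one root of $K$ and one weight of $\mathfrak n$. Each fixed root gives a weight of $\mathfrak n$ for $\mathrm A_{2n}$, and a root of $K$ otherwise. The remaining weights of $\mathfrak n$ are zero. Weyl's integration formula therefore identifies $\int_KP_\la\Xi$ with a fixed nonzero multiple of $I(P_\la)$.

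Compare this with \eqref{Eq_lim1}, using the theorem for $\tilde R$, and normalise at $\la=0$. We obtain $I(P_\la)=F_\la$ for all $t=q^{2k}$. Both sides are meromorphic in $|t|<1$, so the proof is complete.\qed

\begin{proof}[Proof of Corollary~\ref{Cor_LRW}]
Condition \eqref{Eq_core} says that exactly $n$ of the numbers $\la_i+2n-i$ are odd, which characterises an empty $2$-core. Let $a,l,a',l'$ be the arm, leg, coarm and coleg of a square. The telescoping behind the principal specialisation formula \cite[Section~VI.6]{Mac95} gives, for any function $g$,
\[
\prod_{1\le i<j\le2n}\ \prod_{k=0}^{\la_i-\la_j-1}\frac{g(k,j-i+1)}{g(k,j-i)}=\prod_{s\in\la}\frac{g(a',2n-l')}{g(a,l+1)} .
\]
Take $g(k,l)=\{k,l\}$ for $k+l$ even and $g(k,l)=1/\{k+1,l-1\}$ for $k+l$ odd. The left-hand side is $F_\la$. The right-hand side is the stated ratio of $C$-symbols times a monomial, and \cite[Lemma~2.2]{LRW} brings this monomial to the stated form.
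\end{proof}

\section{Open problems}\label{Sec_open}

We have used a single parameter $t$. Baker--Akhiezer functions also exist when long and short roots have different multiplicities, but our treatment of $\mathrm B_2$ and $\mathrm G_2$ in Proposition~\ref{Prop_flags} requires them to be equal. It would be interesting to know what remains of Theorem~\ref{Thm_main} for unequal parameters.

The second evaluation of \cite[Conjecture~9.2]{LRW}, which is a sum of two products, is not addressed here. It suggests letting the exponent $c$ in \eqref{Eq_density} vary with the root.

Finally, Theorem~\ref{Thm_main} gives the constant term in the expansion of $P_\la|_{T^\sigma}$ in the orthogonal polynomials for $\Delta^\sigma$. For rectangular partitions in type $\mathrm A_{2n-1}$, \cite[Conjecture~1.4]{LRW} predicts that all coefficients factorise. One may ask whether this holds for multiples of minuscule weights in every type.

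\end{document}
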